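\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{CONJ}[THM]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\drop}{\smallsetminus}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Kirchhoff's laws for forests]{Kirchhoff's laws for random forests
and Wagner's sum--of--squares conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn conjectured that any two edges of a weighted random forest are negatively
correlated, and Wagner proposed a signed sum--of--squares formula that would
explain this. We find versions of Kirchhoff's voltage law and Thomson's
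principle for forests, in which currents are indexed by sets of edges. With
them we prove both conjectures for all graphs of branch--width at most three,
with explicit signs. The same formula then shows that Wagner's conjecture is
false in general: it fails for a planar graph with nine vertices and
tree--width three.
\end{abstract}

\maketitle

\section{Introduction.}

In 2004, Wagner \cite{W1} studied a hierarchy of inequalities for matroids
modelled on Rayleigh's monotonicity law for electrical networks, with Mason's
Conjecture in view. That conjecture is now a theorem \cite{ALOV,BH}. However,
it is still not known whether Rayleigh's law survives the passage from the
spanning trees of a graph to its forests.

Let $G=(V,E)$ be a finite graph, with parallel edges allowed but without
loops. We identify subgraphs with their sets of edges. Put
$\y^F:=\prod_{g\in F}y_g$ and
$$Z(\y):=\sum_F \y^F,$$
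the sum being over all forests $F\subseteq E$. A subscript $e$ denotes
differentiation in $y_e$, and a superscript $e$ denotes the substitution
$y_e=0$. The \emph{Rayleigh difference} of two distinct edges is
$$\Delta\{e,f\}:=Z_e^fZ_f^e-Z_{ef}Z^{ef}.$$
If $\y>\zero$ and a forest $F$ is chosen with probability $\y^F/Z$, then the
events $e\in F$ and $f\in F$ have covariance $-y_ey_f\Delta\{e,f\}/Z^2$. The
following is the weighted form of a conjecture of Kahn \cite{Ka} and of
Grimmett and Winkler \cite{GW}.

\begin{CONJ}[Kahn]\label{kahn}
For every graph, all distinct edges $e$ and $f$, and all $\y>\zero$, we have
$\Delta\{e,f\}\geq 0$.
\end{CONJ}

The property is preserved by $2$--sums, and so holds for series--parallel
graphs \cite{Co,SW,W2}. It holds for all graphs up to a factor of two
\cite{BH}. At unit weights it is known for complete graphs \cite{Gu,St} and
complete bipartite graphs \cite{CF}. At large equal weights it is known under
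a nondegeneracy condition \cite{CR}.

For spanning trees the Rayleigh difference is a perfect square. Wagner
suggested a counterpart for forests, which is recorded in \cite{Er}. Call
$A\subseteq E$ \emph{unicyclic} if it contains exactly one cycle, and denote
this cycle by $C(A)$. For nonempty $S\subseteq E$, let $\A(S)$ be the
collection of unicyclic sets $A$ with $S\subseteq C(A)$.

\begin{CONJ}[Wagner]\label{wagner}
For every graph and all distinct edges $e$ and $f$ there are signs
$\eps(S,C)=\pm1$ such that
\begin{equation}\label{sos}
\Delta\{e,f\}=\sum_{S\supseteq\{e,f\}}\y^{S\drop\{e,f\}}
\Bigg(\sum_{A\in\A(S)}\eps(S,C(A))\,\y^{A\drop S}\Bigg)^{2}.
\end{equation}
\end{CONJ}

\begin{THM}[Erickson, 2012]\label{erickson}
Conjecture \ref{wagner} holds for series--parallel graphs.
\end{THM}

\noindent
Erickson \cite{Er} also reports that suitable signs have been found for
$\mathsf{K}_7$, the cube, and the M\"obius ladder on eight vertices. No general
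rule for the signs was known. To our knowledge, Conjecture \ref{kahn} itself
had been established, for all pairs of edges and all weights, for only finitely
many simple $3$--connected graphs.

We give a rule for the signs, and we show where every rule must break down.
Series--parallel graphs have branch--width at most two. (The definition is
recalled in Section 4.)

\begin{THM}\label{main}
Every graph of branch--width at most three satisfies \eqref{sos}, with
explicit signs that do not depend on $e$ and $f$. Consequently
$\Delta\{e,f\}\geq0$ for all $\y>\zero$, and the inequality is strict if and
only if some cycle contains both $e$ and $f$.
\end{THM}

These are the graphs that have none of $\mathsf{K}_5$, the octahedron, the cube
and the eight--vertex M\"obius ladder as a minor \cite{BT}. They include all
wheels and Halin graphs, the graphs $\mathsf{K}_{3,n}$, and the $3\times n$
grids.

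\begin{THM}\label{counter}
Conjecture \ref{wagner} fails for a planar graph of tree--width three with
nine vertices and fourteen edges. It fails there even if the signs are
replaced by arbitrary real coefficients depending on $S$ and $A$, and any
number of squares is allowed for each $S$.
\end{THM}

Thus branch--width cannot be replaced by tree--width in the first assertion of
Theorem \ref{main}. We do not settle Conjecture \ref{kahn} for all graphs. Nor
does Theorem \ref{counter} refute the looser form of Conjecture \ref{wagner}
quoted in \cite{CR}, in which the monomials and the squared polynomials are
unrestricted.

\section{Electrical Networks and Forests.}

Let $C$ be a cycle through an edge $f$, and let $H$ be a spanning forest with
two components that separates the ends of $f$. The path $C\drop f$ passes
between the components of $H$ exactly once more in one direction than in the
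other. Summing this fact over $H$ verifies the voltage law for Kirchhoff's
spanning tree formula for currents.

When $H$ is an arbitrary forest, several edges of $C$ may be needed to close a
cycle through $f$. This suggests the following definition. Suppose that a sign
$\eps(S,C)=\pm1$ is given for each cycle $C$ and each nonempty $S\subseteq C$,
with $\eps(S,C)=1$ when $|S|=1$. We call these \emph{Kirchhoff signs} if, for
every edge $f$, every cycle $C$ through $f$, and every forest
$H\subseteq E\drop f$,
\begin{equation}\label{cross}
\sum_S \eps(S,C)\,\eps(S,C(H\cup S))=1,
\end{equation}
where the sum is over all $S$ such that $f\in S\subseteq C\drop H$ and
$H\cup S\in\A(S)$.

For the rest of this section we assume that $G$ has Kirchhoff signs, and we put
$$\Phi_S(\y):=\sum_{A\in\A(S)}\eps(S,C(A))\,\y^{A\drop S}.$$
This polynomial does not involve $y_g$ for $g\in S$. Also
$\Phi_{\{f\}}=Z^f-Z_f$, since both sides enumerate the forests of $G\drop f$
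in which the ends of $f$ are connected.

The two identities below play the parts of the voltage law and of Tellegen's
theorem \cite{Te}. For series--parallel graphs, an identity of the form of the
case $\w=\y$ of (b) appears in \cite{Er}.

\begin{LMA}\label{laws}
Let $f\in E$.\\
\textup{(a)}\ For every cycle $C$ through $f$,
$$\sum_{S:\ f\in S\subseteq C}\eps(S,C)\,\Phi_S=Z^f.$$
\textup{(b)}\ For any two sets of weights $\y$ and $\w$,
$$\sum_{S\ni f}\y^{S\drop f}\,\Phi_S(\y)\,\Phi_S(\w)=\Phi_{\{f\}}(\y)\,Z^f(\w).$$
\end{LMA}
\begin{proof}
If $f\in S$ and $A\in\A(S)$ then $H:=A\drop S$ is a forest avoiding $f$. The
coefficient of $\y^H$ on the left of (a) is the left side of \eqref{cross}.
This proves (a). For (b), expand $\Phi_S(\y)$ and exchange the sums to obtain
$$\sum_{A\in\A(\{f\})}\y^{A\drop f}
\sum_{S:\ f\in S\subseteq C(A)}\eps(S,C(A))\,\Phi_S(\w).$$
By (a), each inner sum equals $Z^f(\w)$.
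\end{proof}

\begin{PROP}\label{squares}
If $G$ has Kirchhoff signs then \eqref{sos} holds with these signs for all
distinct edges $e$ and $f$.
\end{PROP}
\begin{proof}
Let $w_g=y_g$ for all $g\neq e$. From the identity of Lemma \ref{laws}(b),
subtract the same identity with $\y$ and $\w$ interchanged. On the left the
terms with $e\notin S$ cancel, leaving
$$(y_e-w_e)\sum_{S\supseteq\{e,f\}}\y^{S\drop\{e,f\}}\,\Phi_S^2.$$
On the right we get
$$Z_f(\w)Z^f(\y)-Z_f(\y)Z^f(\w)=(y_e-w_e)\,\Delta\{e,f\},$$
because $Z_f=Z_f^e+y_eZ_{ef}$ and $Z^f=Z^{ef}+y_eZ_e^f$.
\end{proof}

The monotonicity expressed by Proposition \ref{squares} has a variational
explanation. Fix $\y>\zero$ and an edge $f$ that lies on a cycle. Let
$\tau:=\Phi_{\{f\}}/Z^f$ be the probability that the ends of $f$ are connected
in a random forest of $G\drop f$. A \emph{unit flow} is a real function $\mu$
on the cycles through $f$ whose values sum to one. Its \emph{current} through
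a set $S\ni f$ is
$$J_S(\mu):=\sum_{C\supseteq S}\eps(S,C)\,\mu(C).$$

\begin{PROP}\label{thomson}
If $G$ has Kirchhoff signs then
$$\frac{1}{\tau}=\min_\mu\ \sum_{S\ni f}\frac{J_S(\mu)^2}{\y^{S\drop f}},$$
where the minimum is over all unit flows.
\end{PROP}
\begin{proof}
Consider the positive semidefinite form
$$\langle\mu,\nu\rangle:=\sum_{S\ni f}\frac{J_S(\mu)J_S(\nu)}{\y^{S\drop f}}.$$
Let $\mu_0(C)$ be the sum of $\y^{A\drop f}/\Phi_{\{f\}}$ over the unicyclic
sets $A$ with $C(A)=C$. This is a unit flow, and
$J_S(\mu_0)=\y^{S\drop f}\Phi_S/\Phi_{\{f\}}$. By Lemma \ref{laws}(a), every
unit flow $\mu$ has $\langle\mu,\mu_0\rangle=1/\tau$. Hence
$\langle\mu,\mu\rangle=1/\tau+\langle\mu-\mu_0,\mu-\mu_0\rangle$.
\end{proof}

The terms with $|S|=2$ make up the energy in the classical principle of
Thomson. A path energy of a similar kind occurs in Lyons' estimates for
percolation on trees \cite{Ly}.

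\section{Signed Paths in a Walk.}

This section proves the identity on which the construction of Kirchhoff signs
rests.

A \emph{walk} is a nonempty word $W=x_0x_1\cdots x_n$. We regard its distinct
letters as the vertices of a graph with $n$ edges, called \emph{steps}. Step
$i$ is directed from $x_{i-1}$ to $x_i$, and may be a loop. A \emph{path of
$W$} is a path in this graph from $x_0$ to $x_n$. It repeats no vertex, but it
may use steps in either direction. If $x_0=x_n$ then the only path is the
empty one.

Suppose that a path $P$ uses the steps $i_1,\ldots,i_k$ in this order. Let
$b(P)$ be the number of these that it traverses backwards, and let $d(P)$ be
the number of \emph{descents}, that is, of indices $j$ with $i_j>i_{j+1}$. Put
$$\sgn(P):=(-1)^{b(P)+d(P)}\qquad\text{and}\qquad
\sigma(W):=\sum_P\sgn(P),$$
where the sum is over the paths of $W$.

\begin{LMA}\label{moves}
Let $U$ and $U'$ be words, possibly empty, and let $x,y,z$ be distinct
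letters.\\
\textup{(a)}\ $\sigma(UxxU')=\sigma(UxU')$.\\
\textup{(b)}\ $\sigma(UxyxU')=\sigma(UxU')$.\\
\textup{(c)}\ $\sigma(UxyzU')=\sigma(UxzU')$ if $y$ occurs in neither $U$ nor
$U'$.\\
\textup{(d)}\ $\sigma(UxzyxzU')=2\sigma(UxzU')-\sigma(UxyzU')$.
\end{LMA}
\begin{proof}
Part (a) holds because no path uses a loop.

In (b) the two displayed steps are parallel, oppositely directed, and
consecutively numbered. A path uses at most one of them. Exchanging one for
the other changes the parity of $b(P)$ and preserves $d(P)$, so such paths
cancel in pairs. The remaining paths are those of $UxU'$.

In (c) a path uses both displayed steps or neither. Used forwards, they act as
a single forward step. Used backwards, they contribute two backward steps and
one additional descent, and so act as a single backward step.

For (d), consider any of the three walks. Its displayed steps join vertices of
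$\{x,y,z\}$. So a path uses at most two of them, and if it uses two then it
uses them consecutively. Paths that use no displayed step contribute equally
to all three walks, in agreement with $1=2-1$.

For any other path, call the part formed by displayed steps its
\emph{segment}, and call the vertex sequence of the segment its \emph{route}.
The displayed steps are consecutively numbered. Hence the sign of the path is
the sign $(-1)^{b+d}$ of the segment alone, times a factor depending only on
the parts of the path before and after the segment. For a given route, the
possibilities for these parts, and their factors, are the same in all three
walks. It therefore suffices to compare the total signs of the segments with
each route:
$$\begin{array}{c|rrrrrr}
\text{route} & xz & xy & yz & xyz & xzy & yxz\\ \hline
xzyxz & 2 & -1 & -1 & -1 & 0 & 0\\
xz    & 1 & 0 & 0 & 0 & 0 & 0\\
xyz   & 0 & 1 & 1 & 1 & 0 & 0
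\end{array}$$
To check the last three entries of the first row, number its steps $1,2,3,4$.
The route $xyz$ uses steps $3,2$, both backwards. The route $xzy$ uses $1,2$
or $4,2$, and the route $yxz$ uses $3,4$ or $3,1$, all forwards. Reversing a
segment negates its sign, which accounts for the other six routes. The first
row is twice the second minus the third, as required.
\end{proof}

For $0\leq i<j\leq n$, write $[i,j]$ for the set of steps $\{i+1,\ldots,j\}$.
It corresponds to the subword $x_i\cdots x_j$. A \emph{bracketing} of $W$ is
the family of intervals obtained by starting from $[0,n]$ and repeatedly
splitting an interval in two until single steps are reached. A letter is
\emph{exposed} for $[i,j]$ if it differs from $x_i$ and $x_j$, occurs at a
position strictly between $i$ and $j$, and also occurs at a position less than
$i$ or greater than $j$. The walk is \emph{narrow} if $n=0$, or if it has a
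bracketing in which each interval has at most one exposed letter.

\begin{PROP}\label{narrow}
If $W$ is narrow then $\sigma(W)=1$.
\end{PROP}
\begin{proof}
We use induction on $n$. For $n\leq2$ there is exactly one path, and its sign
is positive. Let $n\geq3$, and take a minimal interval $[i,j]$ of the
bracketing among those with at least three steps. Each of its two parts has at
most two steps, so $j-i$ is $3$ or $4$. Let $R:=x_i\cdots x_j$.

We claim that one of the reductions of Lemma \ref{moves} applies to a subword
of $R$. Suppose that (a), (b) and (c) do not. Then any three consecutive
letters of $R$ are distinct, and every interior letter of $R$ occurs at least
twice in $W$. The interior letters of $R$ are distinct from one another, so
each of them is exposed or is equal to $x_i$ or $x_j$. If $j-i=3$ then both
interior letters differ from $x_i$ and $x_j$, so both are exposed, which is
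impossible. If $j-i=4$ then $x_{i+2}$ is exposed for the same reason. The other
two interior letters are then not exposed, so $x_{i+1}=x_j$ and $x_{i+3}=x_i$.
Thus $R=xzyxz$ and (d) applies.

Each walk produced by the reduction arises by replacing $R$ with a shorter
word $R'$. This word has one, two or three steps, has the same first and last
letters as $R$, and uses only letters of $R$. Keep the intervals of the
bracketing that are not properly contained in $[i,j]$, and bracket $R'$
arbitrarily. A retained interval gains no exposed letter. An interval properly
contained in $R'$ has at most one interior position. So the new walks are
narrow, and by induction each has $\sigma=1$. In every part of Lemma
\ref{moves} the coefficients on the right sum to one, whence $\sigma(W)=1$.
\end{proof}

Some hypothesis is necessary here, since $\sigma(wxyzwxyz)=-1$ for distinct
letters $w,x,y,z$.

\section{Graphs of Branch--Width Three.}

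Assume that $|E|\geq2$. For $X\subseteq E$, let $\partial X$ be the set of
vertices incident both with an edge of $X$ and with an edge of $E\drop X$. A
\emph{branch decomposition} of $G$ \cite{RS} is a tree $T$ whose leaves are the
elements of $E$ and whose other nodes have degree three. Removing an edge of
$T$ divides $E$ into two sets, and these sets are said to be \emph{displayed}.
Removing an internal node divides $E$ into three displayed sets, the
\emph{branches} at that node. The graph has \emph{branch--width at most three}
if $T$ can be chosen so that $|\partial X|\leq3$ for every displayed set $X$.
Fix such a tree.

\begin{LMA}\label{arc}
If $X$ is displayed and a cycle $C$ meets both $X$ and $E\drop X$, then
$C\cap X$ is a path whose two ends lie in $\partial X$.
\end{LMA}
\begin{proof}
The vertices at which $C$ passes between $X$ and $E\drop X$ belong to
$\partial X$. Their number is positive, even, and at most three.
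\end{proof}

Choose an orientation for each edge of $G$, and a cyclic order of the three
branches at each internal node of $T$. Let $C$ be a cycle and let $S\subseteq C$
with $|S|\geq2$. An internal node is a \emph{fork} of $S$ if all three of its
branches meet $S$. There are $|S|-2$ forks. Give $C$ a direction, and assign
signs as follows.
\begin{itemize}
\item An edge of $S$ is positive if $C$ traverses it in its chosen
orientation, and negative otherwise.
\item At a fork of $S$, the branches cut $C$ into three paths, by Lemma
\ref{arc}. The fork is positive if $C$ traverses these in the chosen cyclic
order, and negative otherwise.
\end{itemize}
Define $\eps(S,C)$ to be the product of these $2|S|-2$ signs. Reversing $C$
changes all of them, so the product is independent of the direction. For
$|S|=1$ put $\eps(S,C):=1$.

The product of two such signs can be read off without reference to $T$.

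\begin{LMA}\label{descent}
Let $C$ and $D$ be cycles, and let $f\in S\subseteq C\cap D$. Direct $C$ and
$D$ so that they agree on $f$. Number the edges of $S\drop f$ increasingly
along $C\drop f$, and let $i_1,\ldots,i_k$ be the order in which they occur
along $D\drop f$. Then
$$\eps(S,C)\,\eps(S,D)=(-1)^{b+d},$$
where $b$ is the number of edges of $S$ that $C$ and $D$ traverse in opposite
directions, and $d$ is the number of descents of $i_1,\ldots,i_k$.
\end{LMA}
\begin{proof}
We may assume that $|S|\geq2$. The signs of the edges contribute $(-1)^b$.

Let $t$ be a fork of $S$, and let $X$ and $X'$ be its two branches that avoid
$f$. The sets $X$, $X'$ and $X\cup X'$ are displayed. By Lemma \ref{arc}, each
of them meets $S$ in a consecutive block of $i_1,\ldots,i_k$. So there is
exactly one $j$ for which one of $i_j,i_{j+1}$ is in $X$ and the other is in
$X'$. Conversely, each $j<k$ arises from exactly one fork, namely the node at
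which $f$, $i_j$ and $i_{j+1}$ lie in three different branches.

The sets $S\cap X$ and $S\cap X'$ also form consecutive blocks along
$C\drop f$. Hence $j$ is a descent exactly when $C\drop f$ and $D\drop f$ visit
$X$ and $X'$ in opposite orders. This happens exactly when $t$ has different
signs for $C$ and $D$. So the forks contribute $(-1)^d$.
\end{proof}

\begin{PROP}\label{kirch}
The signs $\eps(S,C)$ are Kirchhoff signs.
\end{PROP}
\begin{proof}
Let $C$ be a cycle through $f$ and let $H\subseteq E\drop f$ be a forest.
Direct $C$, and let $g_1,\ldots,g_n$ be the edges of the path $C\drop f$ that
are not in $H$, in order. They define a walk $W=x_0\cdots x_n$ whose letters
are components of $(V,H)$. The path starts in $x_0$, the edge $g_i$ leads from
$x_{i-1}$ to $x_i$, and the path ends in $x_n$.

A set $S$ with $f\in S\subseteq C\drop H$ satisfies $H\cup S\in\A(S)$ if and
only if $S$ is a cycle (possibly a loop) of $G/H$. Equivalently, $S\drop f$ is
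a path $P$ of $W$. Direct $C(H\cup S)$ so that it agrees with $C$ on $f$. It
then traverses the edges of $S\drop f$ in the same order and the same
directions as $P$ does. By Lemma \ref{descent}, the term of \eqref{cross}
indexed by $S$ is $\sgn(P)$. The left side of \eqref{cross} is therefore
$\sigma(W)$. By Proposition \ref{narrow}, it remains to show that $W$ is
narrow. We may assume that $n\geq1$.

Root $T$ at the leaf $f$. The displayed sets avoiding $f$ are obtained from
$E\drop f$ by repeated splitting in two. By Lemma \ref{arc}, their nonempty
intersections with $\{g_1,\ldots,g_n\}$ are intervals of steps. These intervals
form a bracketing of $W$.

Let $X$ be such a displayed set, with interval $[i,j]$, and let the path
$C\cap X$ run from $u$ to $v$. Then $u$ and $v$ are distinct vertices of
$\partial X$, and they lie in the components $x_i$ and $x_j$, respectively. A
component that is exposed for $[i,j]$ contains an end of an edge of $X$ and an
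end of an edge of $E\drop X$. Being connected, it contains a vertex of
$\partial X$. This vertex is neither $u$ nor $v$, because the component is
neither $x_i$ nor $x_j$. Since $|\partial X|\leq3$, at most one component is
exposed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{squares} and \ref{kirch} give \eqref{sos}. If no cycle
contains both $e$ and $f$ then every term of \eqref{sos} vanishes. If a cycle
$C$ contains both, then $\Phi_C$ is a nonzero polynomial whose coefficients all
have the same sign. The term with $S=C$ is then positive for $\y>\zero$.
\end{proof}

As an example, let $e$ and $f$ be disjoint edges of $\mathsf{K}_4$, and let the
other two perfect matchings be $\{1,2\}$ and $\{3,4\}$. Then \eqref{sos}
becomes
$$\Delta\{e,f\}=(y_1y_2-y_3y_4)^2+y_1y_2(1+y_1+y_2)+y_3y_4(1+y_3+y_4).$$

Grimmett and Winkler \cite{GW} also asked about connected spanning subgraphs.
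For planar graphs, duality gives the following.

\begin{CORO}
Let $G$ be a connected planar graph of branch--width at most three, and let
$\y>\zero$. If a connected spanning subgraph $K$ is chosen with probability
proportional to $\y^K$, then for distinct edges $e$ and $f$ the events
$e\in K$ and $f\in K$ have nonpositive covariance.
\end{CORO}
\begin{proof}
Bridges always belong to $K$ and may be contracted. By \cite{BT}, a planar
graph has branch--width at most three exactly when it has neither the cube nor
the octahedron as a minor. These two graphs are dual to each other, so a
planar dual $G^*$ also has branch--width at most three. Now $E\drop K$ is a
random forest of $G^*$ with weights $1/y_g$, and Theorem \ref{main} applies.
\end{proof}

\section{A Planar Counterexample.}

To prove Theorem \ref{counter} we show that on certain subgraphs the signs of
Section 4 are forced. We then exhibit three such subgraphs on which they are
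incompatible.

Fix distinct edges $e$ and $f$. A \emph{certificate} for $G$ is a family of
vectors $\vv(S,A)$ in a Euclidean space such that
\begin{equation}\label{cert}
\Delta\{e,f\}=\sum_{S\supseteq\{e,f\}}\y^{S\drop\{e,f\}}
\Bigg\|\sum_{A\in\A(S)}\y^{A\drop S}\,\vv(S,A)\Bigg\|^{2}.
\end{equation}
This is the relaxation of \eqref{sos} described in Theorem \ref{counter}.
Setting variables to zero restricts a certificate to any subgraph containing
$e$ and $f$.

\begin{LMA}\label{unit}
In any certificate, $\vv(S,A)$ is a unit vector and equals $\vv(S,C(A))$.
\end{LMA}
\begin{proof}
Restrict to the subgraph $A$, and put $C:=C(A)$. In this subgraph
$$\Delta\{e,f\}=\prod_{g\in C\drop\{e,f\}}(y_g+y_g^2)
\prod_{g\in A\drop C}(1+y_g)^2.$$
Every unicyclic subset of $A$ contains $C$. So the coefficient of
$\y^{S\drop\{e,f\}}(\y^{A\drop S})^2$ on the right of \eqref{cert} is
$\|\vv(S,A)\|^2$, while on the left it is $1$. Thus all vectors of the
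certificate have length one.

Now put $y_g=1$ for all $g\in A$. The left side of \eqref{cert} becomes
$2^{|C|-2}4^{|A\drop C|}$. The right side has $2^{|C|-2}$ terms, each the
squared length of a sum of $2^{|A\drop C|}$ unit vectors. Equality forces the
vectors in each sum to coincide.
\end{proof}

A cubic graph is \emph{uniquely colourable} if its edges can be partitioned
into three perfect matchings in exactly one way.

\begin{LMA}\label{rigid}
Let $K$ have maximum degree at most three and branch--width at most three, and
let $\eps$ be signs for $K$ as in Section $4$. Suppose that every
$3$--edge--connected cubic graph with a subdivision in $K$ is uniquely
colourable. Then every certificate for $K$ satisfies
$$\eps(S,C)\,\vv(S,C)=\eps(S,D)\,\vv(S,D)$$
for all cycles $C$ and $D$ and all $\{e,f\}\subseteq S\subseteq C\cap D$.
\end{LMA}
\begin{proof}
We use induction on the size of $L:=C\cup D$, and we may assume that
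$C\neq D$. Since the two cycles share an edge, $L$ is a subdivision of a
$2$--connected cubic graph $\widehat L$. At each vertex of degree three, one
edge lies in each of $C\cap D$, $C\drop D$ and $D\drop C$. So these sets give a
partition of $\widehat L$ into three perfect matchings, and $C$ and $D$ give
Hamilton cycles of $\widehat L$.

Suppose first that $\widehat L$ has a cut with two edges. Both of them lie on
both Hamilton cycles. Let $D'$ be the cycle that follows $C$ on one side of the
cut and $D$ on the other. Then $D'\supseteq C\cap D$, and both $C\cup D'$ and
$D\cup D'$ are proper subsets of $L$. The assertion follows from the induction
hypothesis for these two pairs.

Otherwise $\widehat L$ is $3$--edge--connected, and hence uniquely colourable.
Compare the coefficients of
$$m:=\y^{S\drop\{e,f\}}\,\y^{C\drop S}\,\y^{D\drop S}$$
in \eqref{cert} and in \eqref{sos}; the latter holds for $K$ by Theorem
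\ref{main}. Both coefficients are sums over the triples $(S',A,A')$ with
$S'\supseteq\{e,f\}$ and $A,A'\in\A(S')$ such that
$$\y^{S'\drop\{e,f\}}\,\y^{A\drop S'}\,\y^{A'\drop S'}=m.$$
Every such triple has $A\cup A'=L$. If $C(A)\cup C(A')\neq L$, then by Lemma
\ref{unit} and the induction hypothesis the triple contributes equally to the
two coefficients.

If $C(A)\cup C(A')=L$, then these two cycles determine a partition of
$\widehat L$ into three perfect matchings, and their intersection is the
matching that contains $e$. By unique colourability,
$\{C(A),C(A')\}=\{C,D\}$. Say that $C(A)=C$ and $C(A')=D$. The edges of
$L\drop(C\cap D)$ are not in $S'$ and have exponent one in $m$, so $A=C$ and
$A'=D$. It follows that $S'=S$.

The only remaining triples are thus $(S,C,D)$ and $(S,D,C)$, and we conclude
that
$$\langle\vv(S,C),\vv(S,D)\rangle=\eps(S,C)\,\eps(S,D).$$
As both vectors have length one, this is the assertion.
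\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $G$ have the vertices $0,1,2,3,a,b,c,p,q$ and the edges
$$0a,\ 0b,\ 0c,\ a1,\ b2,\ c3,\ 1b,\ 2c,\ 3a,\ 1p,\ 2p,\ 2q,\ 3q,\ pq.$$
It is obtained from the cube with colour classes $\{0,1,2,3\}$ and
$\{a,b,c,p\}$ by subdividing the edge $p3$ with $q$, and then drawing $2q$
across a face. So $G$ is planar. The bag $\{0,1,2,3\}$, together with the bags
$\{a,0,1,3\}$, $\{b,0,1,2\}$, $\{c,0,2,3\}$, $\{p,1,2,3\}$ and $\{q,p,2,3\}$,
gives a tree decomposition of width three.

The graph $G$ is the union of the three Hamilton cycles
\begin{align*}
C_1&:=(p,q,3,c,0,a,1,b,2),\\
C_2&:=(p,q,3,c,2,b,0,a,1),\\
C_3&:=(p,q,2,b,0,c,3,a,1).
\end{align*}
All three contain $S:=\{pq,a1,b2,c3\}$. Take $e:=a1$ and $f:=pq$, and suppose
that $G$ has a certificate.

We check that each union $C_i\cup C_j$ of two of the cycles satisfies the
hypotheses of Lemma \ref{rigid}. List the edges of these unions as follows:
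\begin{align*}
C_1\cup C_2:&\quad 0a,\ a1,\ 0b,\ 1b,\ b2,\ 0c,\ 2c,\ c3,\ 3q,\ pq,\ 1p,\ 2p;\\
C_2\cup C_3:&\quad 0b,\ b2,\ 0c,\ 2c,\ c3,\ 0a,\ 3a,\ a1,\ 1p,\ pq,\ 2q,\ 3q;\\
C_1\cup C_3:&\quad 0c,\ c3,\ 0a,\ 3a,\ a1,\ 0b,\ 1b,\ b2,\ 1p,\ 2p,\ 3q,\ 2q,\ pq.
\end{align*}
Within each union, every initial segment $X$ of the list has
$|\partial X|\leq3$. A caterpillar with its leaves in the listed order
therefore shows that the branch--width is at most three. Each union has
maximum degree three. The first two have six vertices of degree three. The
third has eight, and is a subdivision of the graph obtained from
$\mathsf{K}_4$ by replacing two vertices with triangles, namely
$\{0,a,3\}$ and $\{2,p,q\}$.

A $3$--edge--connected cubic graph with a subdivision in one of the unions is
thus either this eight--vertex graph, or a planar graph with at most six
vertices. In the latter case it is the triple edge, $\mathsf{K}_4$, or the
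triangular prism. All four graphs arise from the triple edge by repeatedly
replacing a vertex with a triangle. This operation preserves the number of
partitions into three perfect matchings, so all four are uniquely colourable.

Let $\alpha$, $\beta$ and $\gamma$ be the directed edges $a\to1$, $b\to2$ and
$c\to3$, and let a bar denote reversal. After traversing $f$ from $p$ to $q$,
the three cycles meet $S\drop f$ in the orders
$$C_1:\ (\bar\gamma,\alpha,\beta),\qquad
C_2:\ (\bar\gamma,\bar\beta,\alpha),\qquad
C_3:\ (\bar\beta,\gamma,\alpha).$$
Apply Lemma \ref{descent} within each union. Relative to $C_1$, the cycle $C_2$
has one reversed edge and one descent. Relative to $C_2$, the cycle $C_3$ has
one reversed edge and one descent. Relative to $C_1$, the cycle $C_3$ has two
reversed edges and one descent. Lemma \ref{rigid} now gives
$$\vv(S,C_1)=\vv(S,C_2)=\vv(S,C_3)=-\vv(S,C_1).$$
This is impossible, since $\vv(S,C_1)$ is a unit vector by Lemma \ref{unit}.
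\end{proof}

The obstruction comes from four edges that lie on cycles in all three of their
cyclic orders, which Lemma \ref{arc} rules out in branch--width three. Since
the property in Conjecture \ref{wagner} passes to minors \cite{Er}, it fails
for $\mathsf{K}_n$ whenever $n\geq9$, and for all sufficiently large square
grids. A proof of Conjecture \ref{kahn} by sums of squares must therefore use
terms that do not appear in \eqref{sos}.

\end{document}
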